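\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{R}\{t\}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bc}{\bar c}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The hive theorem in six variables]{The hive theorem in six variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speyer proved that hives are exactly the tropicalizations of stable ternary forms. Br\"and\'en showed that the tropicalization of any stable form is $M$-concave, asked whether every $M$-concave function on a discrete simplex arises in this way, and found a counterexample in seven variables. We prove that the answer is yes for up to six variables, in every degree, and thereby settle the question for all simplices. The lift is explicit: there is an absolute constant $q>0$ such that $\sum_\alpha q^{\|\alpha\|^2}e^{h(\alpha)}\zz^\alpha$ is stable for every $M$-concave function $h$ of at most six variables. It follows that every polymatroid on six elements is hyperbolic, that Lorentzian and stable forms in six variables have the same coefficients up to bounded factors, and that a Hutchinson criterion with a degree independent constant holds for ternary forms.
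\end{abstract}
\maketitle

\section{Introduction and Main Results}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. The coefficients of a stable form obey, in the limit, the exchange inequalities of discrete convex analysis. The purpose of this paper is to determine when these inequalities are the only asymptotic constraints.

Let $\Delta_n^m=\{\alpha\in\NN^m:\alpha_1+\dots+\alpha_m=n\}$, and let $e_1,\dots,e_m$ be the unit vectors. A function $h:J\to\RR$ on a nonempty set $J\subseteq\Delta_n^m$, extended by $-\infty$ outside $J$, is \emph{$M$-concave} if for all $\alpha,\alpha'\in J$ and all $k$ with $\alpha_k>\alpha'_k$ there is an $l$ with $\alpha_l<\alpha_l'$ and
$$
h(\alpha)+h(\alpha')\le h(\alpha-e_k+e_l)+h(\alpha'+e_k-e_l).
$$
The $M$-concave functions on $\Delta_n^3$ are the \emph{hives}, and those with $J\subseteq\{0,1\}^m$ are the \emph{valuated matroids}. Let $\PR$ be the real closed field of generalized Puiseux series, with $t$ infinitely large, as in \cite{B10}. The \emph{tropicalization} $\trop(P)$ of a polynomial $P$ over $\PR$ sends $\alpha\in\supp(P)$ to the leading exponent of the coefficient of $\zz^\alpha$. The following theorem underlies Speyer's solution of Horn's problem.

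\begin{theorem}[Speyer, \cite{Sp}]\label{speyer}
The tropicalizations of stable polynomials with support $\Delta_n^3$ are exactly the hives.
\end{theorem}

\begin{theorem}[Br\"and\'en, \cite{B10}]\label{branden}
The tropicalization of a stable form is $M$-concave. Some $M$-concave function on $\Delta_3^7$ is not the tropicalization of a stable form.
\end{theorem}

The second statement is a negative answer, for $m=7$, to \cite[Question 1]{B10}, which asks whether Theorem~\ref{speyer} extends to $\Delta_n^m$. Br\"and\'en and Huh \cite{BH} later showed that all $M$-concave functions are obtained from the larger class of Lorentzian polynomials, see also \cite{BHKL}. For stable polynomials the cases $m=4,5,6$ have, as far as we know, remained open, even at the level of supports. Choe, Oxley, Sokal and Wagner \cite[Proposition 10.4]{COSW} proved that the basis generating polynomial of a matroid on at most six elements is stable, and many further stable supports are found in \cite{AB,KS,WW}.

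There is a real difference between three and four variables. Stable ternary forms are determinants of semidefinite pencils. On four elements there is already a polymatroid, derived from the V\'amos matroid, which violates Ingleton's inequality and so is not the support of such a determinant, see \cite{B11}. Nevertheless the following holds. Here $\|\alpha\|^2=\sum_k\alpha_k^2$.

\begin{theorem}\label{main1}
There is an absolute constant $q_0>0$ such that the polynomial
$$
\sum_{\alpha\in J}q^{\|\alpha\|^2}e^{h(\alpha)}\zz^\alpha
$$
is stable whenever $0<q\le q_0$, $m\le6$, $J\subseteq\Delta_n^m$ and $h:J\to\RR$ is $M$-concave.
\end{theorem}

The constant does not depend on $n$, $J$ or $h$. It comes from a compactness argument, and we do not compute it. Theorem~\ref{main1} gives a complete answer to Br\"and\'en's question.

\begin{theorem}\label{main2}
For positive integers $m$ and $n$ the following are equivalent.
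\begin{enumerate}
\item Every $M$-concave function on $\Delta_n^m$ is the tropicalization of a stable form.
\item Every $M$-concave function on a subset of $\Delta_n^m$ is the tropicalization of a stable form.
\item $m\le6$ or $n\le2$.
\end{enumerate}
\end{theorem}

We record three consequences. An integer polymatroid is \emph{hyperbolic} if its set of integer bases is the support of a stable form, cf.\ \cite{AB,B11}.

\begin{corollary}\label{poly}
Every integer polymatroid on at most six elements is hyperbolic.
\end{corollary}

Thus hyperbolic rank functions satisfy no inequality in six or fewer arguments beyond those valid for all polymatroids.

\begin{corollary}\label{lor}
For each $n$ there is a constant $C_n$ with the following property. For every Lorentzian polynomial $\sum a_\alpha\zz^\alpha$ of degree $n$ in at most six variables there is a stable form $\sum b_\alpha\zz^\alpha$ with $a_\alpha/C_n\le b_\alpha\le C_na_\alpha$ for all $\alpha$.
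\end{corollary}

In particular the description of the bounded ratios of Lorentzian polynomials in \cite{BK,BRS} applies to stable forms in up to six variables. Both corollaries fail in seven variables, since the Fano matroid supports no stable polynomial \cite{B07}.

The \emph{rhombus quotients} of a ternary form with positive coefficients $a_\alpha$ are the numbers $a_{\gamma+e_i+e_j}a_{\gamma+e_i+e_k}/(a_{\gamma+2e_i}a_{\gamma+e_j+e_k})$, where $\{i,j,k\}=\{1,2,3\}$. It is proved in \cite{B10} that a form of degree $n$ is stable if these are at least $2(n-1)$. The dependence on $n$ can be removed.

\begin{corollary}\label{hut}
A ternary form with positive coefficients is stable if all its rhombus quotients are at least $q_0^{-2}$.
\end{corollary}

We close this section with an outline of the proof. For $m=2$, Theorem~\ref{main1} is Hutchinson's theorem \cite{Hu}, which says that a polynomial $\sum a_kz^k$ with positive coefficients is real-rooted if $a_k^2\ge4a_{k-1}a_{k+1}$ for all $k$. This is the origin of the Gaussian factor, which is also used in \cite{B10}. In general it suffices to exclude real singular points (Section~\ref{sec:red}). We test for these with Rayleigh differences, whose role for stability goes back to \cite{CW,B07}. An exact cancellation (Section~\ref{sec:canc}) shows that a Rayleigh difference is governed by the coefficients in a single unit cube, and Section~\ref{sec:cube} bounds the contribution of that cube from below. This rules out all but three degenerate configurations, one of them the graphic matroid of $K_4$. These need a second order analysis (Section~\ref{sec:smooth}).

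\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}}\label{sec:red}

We use multiplicative notation. A \emph{weight} is a function $w:\ZZ^m\to[0,\infty)$ such that $\log w$ is a translate of an $M$-concave function. We put $P_w=\sum w(\alpha)\zz^\alpha$, a Laurent polynomial. Sets are identified with their indicator vectors and are often written without braces, and $\alpha(V)=\sum_{k\in V}\alpha_k$. For matroid terminology see \cite{Ox}. We need the following facts.

\begin{itemize}
\item[(W1)] Weights are preserved by translation, by the \emph{reflection} $\alpha\mapsto\one-\alpha$, and by multiplication with a product of log-concave functions of the separate coordinates, unless the result is zero. This includes restriction to a box and \emph{rescaling}, that is, multiplication by $cx^\alpha$ with $c,x_k>0$. The convolution $\gamma\mapsto\max_\alpha w(\alpha)w'(\gamma-\alpha)$ of two weights is a weight.
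\item[(W2)] If $w(\alpha)>0$ and $w(\alpha+e_k-e_l)\le w(\alpha)$ for all $k,l$, then $\alpha$ maximizes $w$.
\item[(W3)] Let $\alpha,\alpha'\in\supp(w)$. For each integer vector $0\le X\le(\alpha-\alpha')_+$ there is an integer vector $0\le Y\le(\alpha'-\alpha)_+$ with the same coordinate sum such that $w(\alpha)w(\alpha')\le w(\alpha-X+Y)w(\alpha'+X-Y)$.
\end{itemize}
For (W1) and (W2) see \cite[Chapter 6]{Mu}. Property (W3) is Murota's multiple exchange theorem for valuated matroids \cite{Mu18}, applied to the polarization of $w$ (see \cite[Section 2]{B10}). The exchange axiom also gives the \emph{three-term relation}: for distinct $k,l,p,r$ the maximum of
$$
w(\gamma+kl)w(\gamma+pr),\quad w(\gamma+kp)w(\gamma+lr),\quad w(\gamma+kr)w(\gamma+lp)
$$
is attained at least twice.

For $0<q<1$, a weight $w$ is \emph{$q$-steep} if $q^{-\|\alpha\|^2}w(\alpha)$ is a weight. It is \emph{full} if its support consists of all lattice points of some box that have a given coordinate sum. Both notions are invariant under translation, reflection and rescaling. A zero of a polynomial is \emph{singular} if the gradient vanishes there. The rest of the paper, from Section~\ref{sec:canc} on, is a proof of the following theorem.

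\begin{theorem}\label{smooth}
There is a rational number $0<q_0\le1/2$ such that $P_w$ has no singular zero in $(\RR\setminus\{0\})^6$ whenever $q\le q_0$ and $w$ is a full $q$-steep weight on $\ZZ^6$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
We may take $m=6$. By (W1) the functions $\alpha\mapsto\max_\beta\,(h(\beta)-R\|\alpha-\beta\|_1)$ are $M$-concave on $\Delta_n^6$, and they tend to $h$ as $R\to\infty$. By Hurwitz' theorem we may therefore assume $J=\Delta_n^6$. Let $P_s=\sum q^{\|\alpha\|^2}e^{sh(\alpha)}\zz^\alpha$ for $0\le s\le1$.

By Hutchinson's theorem $\prod_{k=1}^6\sum_{a=0}^nq^{a^2}z_k^a$ is stable. Its coefficients are nonnegative, so its homogenization is stable \cite[Theorem 4.5]{BBL}. Differentiating in the new variable and then setting it to zero shows that $P_0$ is stable.

The set of $s$ for which $P_s$ is stable is closed, and it remains to show that it is open. Theorem~\ref{smooth}, applied to the faces of $\Delta_n^6$, shows that $P_s$ has no singular zero in $\RR^6\setminus\{0\}$. If $P_s$ is stable then it is hyperbolic with respect to $\one$. For a hyperbolic form, the multiplicity of a real zero equals its multiplicity along the line in direction $\one$ \cite[Section 3]{ABG}. Hence $P_s$ is strictly hyperbolic, and all nearby forms are hyperbolic with respect to $\one$ \cite{Nu}. A hyperbolic form of this kind with positive coefficients has the positive orthant in its hyperbolicity cone, and is therefore stable \cite{Ga}.
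\end{proof}

For fixed $n$, Theorem~\ref{main1} is an elementary statement about the numbers $e^{h(\alpha)}$. By Tarski's principle it holds over every real closed field. Thus
\begin{equation}\label{lift}
\sum_{\alpha\in J} q_0^{\|\alpha\|^2}t^{h(\alpha)}\zz^\alpha
\end{equation}
is stable for every $M$-concave function $h$ of at most six variables.

\begin{proof}[Proof of Theorem \ref{main2}]
If $m\le6$ then (2) follows from \eqref{lift}. For any $m$ the polynomial $\sum e^{h(\alpha)}\zz^\alpha/\alpha!$ is Lorentzian \cite[Theorem 3.14]{BH}, and Lorentzian polynomials of degree at most two are stable. By Tarski's principle this gives (2) for $n\le2$. Clearly (2) implies (1).

For $m\ge7$ and $n\ge3$ we follow \cite[Section 5]{B10}. Let $J$ be the set of bases of the Fano matroid, translated by $(n-3)e_1$, and let $h(\alpha)=-\min_{\beta\in J}\|\alpha-\beta\|_1$. If $h=\trop(P)$ with $P$ stable, then the coefficient of $t^0$ in $P$ is a real stable form with support $J$. After division by $z_1^{n-3}$ this contradicts \cite[Theorem 6.6]{B07}.
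\end{proof}

\begin{proof}[Proof of Corollaries \ref{poly}, \ref{lor} and \ref{hut}]
For Corollary~\ref{poly} take $h=0$ on the set of bases. In Corollary~\ref{hut} the hypothesis says that $\log(a_\alpha q_0^{-\|\alpha\|^2})$ satisfies the rhombus inequalities, so it is a hive.

Suppose that Corollary~\ref{lor} fails for some $n$. By Tarski's principle there is then a Lorentzian polynomial over the field of real convergent Puiseux series which is not within a factor $t$ of any stable form. Its tropicalization $h$ is $M$-concave \cite[Theorem 3.20]{BH}. But then it is within a real constant factor of \eqref{lift}.
\end{proof}

\section{Cancellation in Rayleigh Differences}\label{sec:canc}

In this section $w$ is a weight on $\ZZ^6$. An ordered pair $(\alpha,\alpha')$ has \emph{sum} $\alpha+\alpha'$, \emph{difference} $d=\alpha-\alpha'$ and \emph{product} $w(\alpha)w(\alpha')$. Put $\omega(d)=\sum_k\lfloor d_k^2/2\rfloor$, and note that $\omega(d)\ge2$ unless $\|d\|_\infty\le1$.

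\begin{lemma}\label{balance}
If $w$ is $q$-steep, then for each pair $(\alpha,\alpha')$ there is a pair $(\beta,\beta')$ with the same sum such that $\|\beta-\beta'\|_\infty\le1$ and $w(\alpha)w(\alpha')\le q^{\omega(\alpha-\alpha')}w(\beta)w(\beta')$.
\end{lemma}
\begin{proof}
As long as some $|d_k|\ge2$, apply the exchange axiom at $k$ to the weight $q^{-\|\alpha\|^2}w$. This decreases $\|d\|_1$. At the end $\|\alpha\|^2+\|\alpha'\|^2$ has dropped by $\omega(\alpha-\alpha')$.
\end{proof}

\begin{lemma}\label{decay}
Let $g:\ZZ^6\to[0,1]$ have maximum $1$ and satisfy $g(\alpha)g(\alpha')\le q^{\omega(\alpha-\alpha')}$. Then $N=\{g>q\}$ lies in a unit cube, and $g(\alpha)\le q^{\dist(\alpha,N)^2/8}$, where $\dist$ is Euclidean distance.
\end{lemma}
\begin{proof}
Two points of $N$ have $\omega<2$. If $\alpha\notin N$ and $\rho=\dist(\alpha,N)$, pairing $\alpha$ with a maximizer gives $g(\alpha)\le q^{\max(1,\rho^2/2-3)}\le q^{\rho^2/8}$.
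\end{proof}

If $d(V)=0$, the \emph{swap} of a pair along $V$ is obtained by interchanging $\alpha_k$ and $\alpha_k'$ for all $k\in V$.

\begin{lemma}\label{swap}
Suppose that $d(V)=0$ and that the swap along $V$ has strictly smaller product than $(\alpha,\alpha')$. Then there are two pairs with the same sum as $(\alpha,\alpha')$ and at least the same product, whose differences $d',d''$ vanish outside $\supp(d)$ and satisfy
\begin{enumerate}
\item $d'(V)\le-2$ and $d''(V)\ge2$;
\item $d'(V')\le d(V')\le d''(V')$ for all $V'\supseteq V$;
\item $-d_k\in\{d_k',d_k''\}$ for all $k\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (W3) with $X$ the restriction of $d_+$ to $V$, and let $d'=d-2X+2Y$. If $Y$ were supported in $V$ the new pair would be the swap, so $d'(V)\le-2$. Interchanging the roles of $\alpha$ and $\alpha'$ gives $d''$. Properties (2) and (3) are immediate.
\end{proof}

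Note that $d'\equiv d''\equiv d$ modulo $2$. Define
$$
\Omega_{kl}(w)=\max_\gamma w(\gamma+e_k)w(\gamma+e_l).
$$

\begin{lemma}\label{transport}
Suppose $\max w=w(\alpha^*)=1$. Then $\delta(k,l)=-\log\Omega_{kl}(w)\in[0,\infty]$ satisfies the triangle inequality. If $f\in\RR^6$ is \emph{Lipschitz}, meaning that $|f_k-f_l|\le\delta(k,l)$ for all $k,l$, then $w(\alpha)\le e^{-|f\cdot(\alpha-\alpha^*)|}$ for all $\alpha$.
\end{lemma}
\begin{proof}
By (W1), $\psi(d)=\max_{\alpha-\alpha'=d}w(\alpha)w(\alpha')$ is a weight. The exchange axiom gives $\psi(e_k-e_l)\psi(e_l-e_p)\le\psi(0)\psi(e_k-e_p)$, which is the triangle inequality. Since $w(\alpha^*+e_k-e_l)\le e^{-\delta(k,l)}$, the point $\alpha^*$ maximizes both weights $w(\alpha)e^{\pm f\cdot\alpha}$, by (W2).
\end{proof}

With $\partial_k=z_k\,\partial/\partial z_k$, the \emph{Rayleigh difference} of $P=P_w$ is
\begin{equation}\label{ray}
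R_{ij}P=\partial_iP\,\partial_jP-P\,\partial_i\partial_jP=-\frac12\sum_{(\alpha,\alpha')}d_id_j\,w(\alpha)w(\alpha')\,\zz^{\alpha+\alpha'} .
\end{equation}
It vanishes at singular zeros. A \emph{packet} is the set of all pairs with a given sum and given values of $|d_1|,\dots,|d_6|$. Single terms of \eqref{ray} may be far larger than $\Omega_{ij}(w)$, but such terms cancel within their packets.

\begin{proposition}\label{cancel}
Let $i\ne j$ and $\Omega=\Omega_{ij}(w)>0$. The sum of $d_id_jw(\alpha)w(\alpha')$ over any packet has absolute value at most $64\,|d_id_j|\,\Omega$.
\end{proposition}
\begin{proof}
We may assume $\max w=1$ and $d_id_j\neq0$. Let $D=\delta(i,j)$, and for $0\le\tau<D$ let $V_\tau=\{k\in\supp(d):\delta(i,k)\le\tau\}$. These sets are nested, they contain $i$, and they do not contain $j$. For any step function $\epsilon:[0,D)\to\{\pm1\}$ the vector $f_k=\int_0^D\epsilon(\tau)1_{\{\delta(i,k)\le\tau\}}\,d\tau$ is Lipschitz. By Lemma~\ref{transport}, a pair whose difference $d'$ vanishes outside $\supp(d)$ therefore has product at most
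\begin{equation}\label{cross}
\exp\Big(-\int_0^D|d'(V_\tau)|\,d\tau\Big).
\end{equation}
Call $V_\tau$ \emph{balanced} for a pair if $d(V_\tau)=0$. The balanced sets cut $\supp(d)$ into blocks with at least two elements each, so there are at most two of them. A pair with no balanced set has product at most $e^{-D}=\Omega$. We match the other pairs so that matched pairs have opposite values of $d_id_j$, and have products which are equal or both at most $\Omega$. This suffices, as a packet has at most $64$ members.

A pair with exactly one balanced set $V$ is matched with its swap along $V$, which has the same balanced set. If the two products differ, apply Lemma~\ref{swap} to the pair with the larger one. By (1) and parity, $|d(V_\tau)|+|d'(V_\tau)|\ge2$ for all $\tau$. By \eqref{cross} the square of the larger product is at most $\Omega^2$.

If a pair has two balanced sets, then these have sizes $2$ and $4$, and there are three blocks of size two. There are eight such pairs in the packet, related by swaps along the blocks. We claim that either the swap along the first block or the swap along the last block is a suitable matching. Otherwise Lemma~\ref{swap} gives, for each of these two blocks, two pairs with product larger than $\Omega$. For the first block $V$ we have $|d'(V)|+|d''(V)|\ge4$. By (2), (3) and parity we also have $|d'(V_\tau)|+|d''(V_\tau)|\ge2$ whenever $V_\tau$ is not balanced. Passing to complements, the same holds for the last block and the second balanced set. So the four integrands in \eqref{cross} add up to at least $4$ everywhere. The four products then multiply to at most $\Omega^4$, a contradiction.
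\end{proof}

\section{Rayleigh Differences on the Unit Cube}\label{sec:cube}

In this section $w$ is a weight supported in $\{0,1\}^m$, where $m\le6$, and $W=P_w$. Fix two coordinates $i,j$ and let $E$ be the set of the other coordinates. A \emph{vertex} is a subset $\gamma\subseteq E$ of size $\deg W-1$. Put
$$
a_\gamma=w(\gamma+e_i),\qquad b_\gamma=w(\gamma+e_j),\qquad m_\gamma=\sqrt{a_\gamma b_\gamma}.
$$
Two vertices are \emph{adjacent} if they differ by some $e_k-e_l$. Distinct vertices which are not adjacent are \emph{antipodal}. This occurs only if $|E|=4$ and $\deg W=3$. In that case we write $E=\{1,2,3,4\}$ and
$$
c_k=w(kij),\qquad \bc_k=w(E\setminus k),\qquad Z_k=c_k\bc_k,\qquad u_\gamma=a_\gamma b_{E\setminus\gamma}.
$$
The polynomial $R_{ij}W/(z_iz_j)$ has the following terms.
\begin{itemize}
\item The coefficient of $\zz^{2\gamma}$ is $m_\gamma^2$.
\item For adjacent $\gamma,\gamma'$ the coefficient of $\zz^{\gamma+\gamma'}$ is $X+Y-Z$, where $X=a_\gamma b_{\gamma'}$, $Y=a_{\gamma'}b_\gamma$ and $Z=w((\gamma\cap\gamma')+ij)\,w(\gamma\cup\gamma')$. The maximum of $X,Y,Z$ is attained twice, so this coefficient is nonnegative. It equals $\min(X,Y)$ if $X\ne Y$.
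\item If there are antipodal vertices, the coefficient of $z_1z_2z_3z_4$ is $\kappa=\sum_\gamma u_\gamma-\sum_kZ_k$.
\end{itemize}

\begin{lemma}\label{small}
Let $x\in(\RR\setminus\{0\})^m$. If $x$ has at most one negative coordinate then it is not a singular zero of $W$. If $m\le5$ and the matroid $\supp(w)$ is connected, then $R_{ij}W(x)>0$ when exactly $x_i$ and $x_j$ are negative, and $W$ has no singular zero in $(\RR\setminus\{0\})^m$.
\end{lemma}
\begin{proof}
If $W=F+z_kG$ is singular at $x$ then $F(x)=G(x)=0$, which is impossible when the coordinates other than $x_k$ are positive. If $m\le5$ then $R_{ij}W/(z_iz_j)$ has nonnegative coefficients, and some $m_\gamma$ is positive by connectivity. Finally, one of $\pm x$ has at most two negative coordinates.
\end{proof}

For the rest of the section we assume that $w$ is positive on all sets of size $\deg W$. Put $\lambda_\gamma=\log(a_\gamma/b_\gamma)$, and for adjacent vertices put
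$$
\theta(\gamma,\gamma')=Z/\max(X,Y)\in(0,1].
$$
This number is invariant under rescaling, and $\theta<1$ forces $\lambda_\gamma=\lambda_{\gamma'}$. For $0<\tau<1$ let $G_\tau$ be the graph in which adjacent vertices are joined if $\theta\le\tau$. When there are antipodal vertices, the three-term relation says that the maximum of each of the triples
\begin{equation}\label{triples}
(c_ka_{lp},\ c_la_{kp},\ c_pa_{kl}),\qquad(\bc_ka_{kr},\ \bc_la_{lr},\ \bc_pa_{pr}),\qquad \{k,l,p,r\}=E,
\end{equation}
is attained twice, and likewise with $b$ in place of $a$.

\begin{lemma}\label{ultra}
Adjacent vertices in the same component of $G_\tau$ are joined in $G_\tau$.
\end{lemma}
\begin{proof}
Take a counterexample with a shortest connecting path. Together with the missing edge, the path is a chordless cycle of the adjacency graph. So it is a triangle or an equator of an octahedron. Since $\lambda$ is constant on it, we may rescale so that $a_\gamma=b_\gamma$ on the cycle. On a triangle the three values of $\theta$ are then proportional to the terms of a three-term relation, so the largest occurs twice.

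Otherwise let the path be $14,24,23,13$. By rescaling, and interchanging $3$ and $4$ if necessary, we may assume $a_{13}=a_{14}=a_{24}=1$ and $a_{23}=\eta\le1$. Then $a_{12}a_{34}\le1$. We know that $c_4\bc_3$, $c_2\bc_1/\eta$ and $c_3\bc_4/\eta$ are at most $\tau$, and we must show $c_1\bc_2\le\tau$. Among the triples \eqref{triples} are
\begin{gather*}
(\eta c_1,c_2,c_3a_{12}),\quad(c_1,c_2,c_4a_{12}),\quad(\bc_2a_{12},\bc_3,\bc_4),\\
(\eta\bc_2,\bc_1,\bc_4a_{34}),\quad(\bc_2,\bc_1,\bc_3a_{34}),\quad(c_1a_{34},c_3,c_4).
\end{gather*}
If $\eta c_1>c_2$, the first row gives $c_1\bc_2\le\max(c_4\bc_3,c_3\bc_4/\eta)$. If $\eta\bc_2>\bc_1$, the second row gives the same bound. Suppose that neither holds. If $c_1\le c_2$ or $\bc_2\le\bc_1$, then $c_1\bc_2\le c_2\bc_1/\eta$. In the remaining case $c_1\bc_2=c_4a_{12}\bc_3a_{34}\le c_4\bc_3$.
\end{proof}

\begin{proposition}\label{lower}
Let $\sigma\in\{\pm1\}^m$ with $\sigma_i=\sigma_j=-1$.
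\begin{itemize}
\item[(a)] Suppose that $\sigma=1$ on $E$. If there are no antipodal vertices then $R_{ij}W(\sigma)\ge\sum m_\gamma^2$. Otherwise label $E$ so that $u=\min(u_{12},u_{34})$ is as large as possible. Then $u\le m_{12}m_{34}$ and
$$
R_{ij}W(\sigma)\ge m_{12}^2+m_{34}^2-2u+\sum_{\gamma\ne12,34}\big(m_\gamma^2+\min(u_\gamma,u)\big).
$$
\item[(b)] Suppose that $\sigma$ has exactly one negative entry on $E$, or that $|E|\le3$. Then
$$
R_{ij}W(\sigma)\ge\frac12\int_0^1\sum_K\Big(\sum_{\gamma\in K}\sigma^\gamma m_\gamma\Big)^2d\tau,
$$
where $K$ runs over the components of $G_\tau$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that there are antipodal vertices. The numbers $u_\gamma$ and $Z_k$ are the products of the ten splittings of the ground set into two triples. Among the four splittings that keep two given elements together the largest product occurs twice, as is seen by exchanging the third element of their triple. So the maximum is attained twice in each of
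\begin{equation}\label{four}
(Z_k,Z_l,u_{kl},u_{E\setminus kl}),\qquad(Z_k,\ u_\gamma:\gamma\ni k),\qquad(Z_k,\ u_\gamma:\gamma\not\ni k).
\end{equation}

(a) Only $\kappa$ needs a bound. Write $\kappa=\int_0^\infty(\#\{u_\gamma>x\}-\#\{Z_k>x\})\,dx$. If at most three of the $Z_k$ exceed $x$, the first family in \eqref{four} shows that the integrand is nonnegative. If all four do, consider the graph on $E$ with edge set $\{\gamma:u_\gamma>x\}$. By the other two families it has, for each $k$, an edge containing $k$ and an edge avoiding $k$. Hence it has two disjoint edges, and $x<u$. For $x<u$ the integrand is at least $-2+\#\{\gamma\ne12,34:u_\gamma>x\}$. Integrating gives (a).

(b) Let $\theta^*(\gamma,\gamma')$ be the infimum of those $\tau$ for which $\gamma$ and $\gamma'$ lie in one component of $G_\tau$, or $1$ if there are none. By Lemma~\ref{ultra}, $\theta^*=\theta$ on adjacent vertices. Put $y_\gamma=\sigma^\gamma m_\gamma$. We claim that
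\begin{equation}\label{gram}
R_{ij}W(\sigma)\ge\frac12\sum_{\gamma,\gamma'}\Big(e^{-|\lambda_\gamma-\lambda_{\gamma'}|/2}+1-\theta^*(\gamma,\gamma')\Big)y_\gamma y_{\gamma'} .
\end{equation}
This implies (b), because the kernel $e^{-|x-x'|}$ is positive semidefinite and the remaining part of the sum is the stated integral.

The terms from equal or adjacent vertices agree on the two sides of \eqref{gram}. For antipodal vertices $y_\gamma y_{\gamma'}<0$. Recalling that $\theta^*<1$ forces $u_\gamma=u_{\gamma'}$, we see that \eqref{gram} reduces to
$$
\sum\theta^*(\gamma,\gamma')\max(u_\gamma,u_{\gamma'})\le Z_1+Z_2+Z_3+Z_4,
$$
where the sum is over the three antipodal pairs. It suffices to prove, for every labeling of $E$, that
\begin{equation}\label{anti}
\theta^*(12,34)\max(u_{12},u_{34})\le\max(Z_3,Z_4),
\end{equation}
since for $Z_1\ge\dots\ge Z_4$ this bounds the sum by $Z_3+2Z_2$. We may assume that $\max(u_{12},u_{34})>\max(Z_3,Z_4)$. Then $u_{12}=u_{34}$ by \eqref{four}. Rescale so that $a_{12}=a_{34}=b_{12}=b_{34}=1$ and $c_3=c_4$, and say $a_{13}\ge a_{14}$. By \eqref{triples}, $c_1\le c_3a_{13}$ and $\bc_2\le a_{13}\max(\bc_3,\bc_4)$. Hence both $\theta(12,13)\le c_1\bc_4/a_{13}$ and $\theta(13,34)\le c_3\bc_2/a_{13}$ are at most $\max(Z_3,Z_4)$. This proves \eqref{anti}.
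\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{sec:smooth}

Suppose that the theorem is false. Then there is a sequence of full $q$-steep weights $w$, with $q\to0$, such that $P=P_w$ has a singular zero in $(\RR\setminus\{0\})^6$. We suppress the index of the sequence and pass to subsequences freely, so that finite choices are constant and ratios converge in $[0,\infty]$. We write $X\lesssim Y$ for $X=O(Y)$, $X\ll Y$ for $X=o(Y)$, $X\asymp Y$ for $X\lesssim Y\lesssim X$, and $X\sim Y$ for $X/Y\to1$.

After rescaling, the singular zero is a fixed $\sigma\in\{\pm1\}^6$, and $\max w=w(\alpha^*)=1$. Let $A=\{k:\sigma_k=-1\}$ and let $B$ be its complement. We may reflect $w$ and we may replace $\sigma$ by $-\sigma$. In particular we assume $|A|\le3$.

Let $Q=\{0,1\}^6$ and $\varrho(\alpha)=\sum_k\alpha_k(\alpha_k-1)$. Then $\varrho$ vanishes exactly on $Q$, and $0\le\varrho(\alpha)\le2\dist(\alpha,Q)^2$. For a $q$-steep weight $v$, the function $v^\sharp=q^{-\varrho/32}v$ is a $q^{31/32}$-steep weight which agrees with $v$ on $Q$. The number $\varrho(\alpha)+\varrho(\alpha')$ is constant on packets, and
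\begin{equation}\label{tail}
\sum_{\alpha\notin Q}q^{\varrho(\alpha)/32}C^{\|\alpha\|}\to0\qquad\text{for every fixed }C.
\end{equation}
So if terms or packets not contained in $Q$ are uniformly $O(X)$ for $v^\sharp$, then their total contribution for $v$ is $o(X)$. This holds with derivatives, uniformly on compact subsets of $(\RR\setminus\{0\})^6$, and estimates of Laurent polynomials below are meant in this sense.

By Lemmas~\ref{balance} and \ref{decay} we may translate $w$ so that $w^\sharp\le1$. Then $P$ converges to the polynomial $W_0$ of a weight on $Q$, and $\sigma$ is a singular zero of $W_0$. Let $\MM$ be the matroid $\supp(W_0)$. By Lemma~\ref{swap}, $W_0$ is a product of \emph{factors}, one for each connected component of $\MM$, and parallel elements enter $W_0$ through a linear form with positive coefficients. A component \emph{vanishes} if its factor vanishes at $\sigma$. Such a component meets both $A$ and $B$. An element is \emph{active} if it is neither a loop nor a coloop. The distance $\delta(k,l)$ of Lemma~\ref{transport} is bounded if and only if $k$ and $l$ lie in the same component.

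\subsection{The dominant cube}
Let $i,j\in A$ be distinct active elements, and put $\Omega=\Omega_{ij}(w)$ and $D=\delta(i,j)$. Some basis contains $i$ and not $j$, so $\Omega>0$ by fullness. Let
$$
\Gamma=\{\gamma:\ w(\gamma+e_i)w(\gamma+e_j)\asymp\Omega\}.
$$
A Lipschitz vector $f$ is \emph{tight} if $f_i-f_j=D$. Two examples are
\begin{equation}\label{tight}
f_k=D-\min(\delta(i,k),D)\qquad\text{and}\qquad f_k=\min(\delta(j,k),D).
\end{equation}

\begin{lemma}\label{cube}
For $\gamma\in\Gamma$ and tight $f$,
\begin{equation}\label{sat}
w(\gamma+e_i)\asymp e^{-f\cdot(\gamma+e_i-\alpha^*)},\qquad w(\gamma+e_j)\asymp e^{f\cdot(\gamma+e_j-\alpha^*)},
\end{equation}
and both points are within $\ell^\infty$-distance $1$ of every basis of $\MM$. After a translation in the inactive coordinates all these points lie in $Q$, and the part $W$ of $P$ supported in $Q$ satisfies $R_{ij}W(\sigma)=o(\Omega)$.
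\end{lemma}
\begin{proof}
The $q$-steep weights $w_\pm(\alpha)=w(\alpha)e^{\pm f\cdot(\alpha-\alpha^*)}$ have maximum $1$ by Lemma~\ref{transport}. Since $w_+w_-=w^2$, both are $\asymp1$ on the bases of $\MM$. Moreover
$$
g(\gamma):=w(\gamma+e_i)w(\gamma+e_j)/\Omega=w_+(\gamma+e_i)\,w_-(\gamma+e_j),
$$
which gives \eqref{sat}. If $g(\gamma)>q$, then both factors exceed $q$, and Lemma~\ref{balance} gives the assertion about distances. In particular the active coordinates of $\gamma+e_i$ and $\gamma+e_j$ lie in $\{0,1\}$.

By Lemma~\ref{balance}, Lemma~\ref{decay} applies to $g$. We can therefore translate so that $\gamma+e_i,\gamma+e_j\in Q$ for all $\gamma\in N=\{g>q\}$. Then $\varrho(\gamma+e_i)+\varrho(\gamma+e_j)\le4\dist(\gamma,N)^2$ for every $\gamma$, so $\Omega_{ij}(w^\sharp)=\Omega$. Proposition~\ref{cancel} for $w^\sharp$, together with \eqref{tail}, gives $0=R_{ij}P(\sigma)=R_{ij}W(\sigma)+o(\Omega)$.
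\end{proof}

Once $i$ and $j$ are chosen we make this translation. By fullness, Section~\ref{sec:cube} applies to $W$ after deleting the coordinates that are constant on its support. We use the notation of that section, so that $\Gamma$ is the nonempty set of vertices with $m_\gamma^2\asymp\Omega$.

Suppose that $A=\{i,j,k\}$. Call two vertices \emph{linked} if they are joined by a path along which $\theta\to0$. Linkage partitions $\Gamma$ into \emph{clusters}, although the paths may leave $\Gamma$. By Lemma~\ref{cube} and Proposition~\ref{lower}(b), every cluster $C$ satisfies
\begin{equation}\label{zero}
\sum_{\gamma\in C}\sigma^\gamma m_\gamma=o(\sqrt\Omega).
\end{equation}
In particular $C$ has members with $\gamma_k=0$ and members with $\gamma_k=1$. On a cluster $\lambda$ is constant, so $a_\gamma$, $b_\gamma$ and $m_\gamma$ are proportional there. Adjacent members of a cluster have $\theta\to0$, by Lemma~\ref{ultra}.

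\subsection{Three degenerate configurations}

\begin{lemma}\label{three}
$\MM$ does not have three vanishing components.
\end{lemma}
\begin{proof}
Suppose that it does. The components $S_1,S_2,S_3$ then have two elements each, of opposite signs. Here $w^\sharp\le1$. Let $\{r,s,t\}=\{1,2,3\}$. Two points of $Q$ arise from $\alpha^*$ by moving a unit between $S_s$ and $S_t$. Let $\mu_r$ be the larger of their weights, so that $0<\mu_r\ll1$. Say $\mu_1\ge\mu_2\ge\mu_3$, and put $\varepsilon=\mu_1\mu_2$.

Every move $e_k-e_l$ between $S_s$ and $S_t$ has $w^\sharp(\alpha^*+e_k-e_l)\lesssim\mu_r$. To see this, apply Lemma~\ref{balance} to this point and the basis which contains $l$, avoids $k$ and agrees with $\alpha^*$ on $S_r$. One of the resulting points is among the two that define $\mu_r$. Next, by repeated exchange with $\alpha^*$, any $w^\sharp(\alpha)$ is at most a product of numbers $w^\sharp(\alpha^*+e_k-e_l)$ over moves adding up to $\alpha-\alpha^*$. Such a product is $O(\varepsilon)$ if it contains two moves between different components, at least one of which involves $S_1$.

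In particular the points with $\alpha(S_r)\ne1$ for all $r$ have $w^\sharp(\alpha)=O(\varepsilon)$. Now let $\alpha(S_r)=1$, and compare $(\alpha,\alpha^*)$ with its swap along $S_r$. By Lemma~\ref{swap}, the two $w^\sharp$-products are equal or are bounded by that of a pair with sum $\alpha+\alpha^*$, each member of which needs a move into or out of $S_r$. This bound is $O(\mu_1^2)$ in all cases. It is $O(\varepsilon)$ if $r=1$ or $\alpha(S_1)\ne1$.

Let $p_r$ be the sum of the terms of $P$ whose exponents agree with $\alpha^*$ outside $S_r$, as a polynomial in the variables of $S_r$. We factor out $p_1$ from the terms with $\alpha(S_1)=1$, and then $p_2$ or $p_3$ from the others. The estimates above give
$$
P=p_1p_2p_3+p_1K_1+p_2K_2+p_3K_3+O(\varepsilon),
$$
where $K_r$ does not depend on the variables of $S_r$. Up to $o(\mu_r+\varepsilon)$, the polynomial $K_r$ is a combination of $\zz^{S_s}$ and $\zz^{S_t}$ whose coefficients are the two weights defining $\mu_r$. Hence $K_r=O(\mu_r+\varepsilon)$ and $-K_r(\sigma)\ge\mu_r-o(\mu_r+\varepsilon)$.

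Put $\xi_r=p_r(\sigma)\to0$ and $L=\sum_r\mu_r|\xi_r|$. The derivatives of $p_r$ at $\sigma$ are bounded away from zero. Since $\sigma$ is a singular zero,
$$
\xi_1\xi_2\xi_3+\sum_r\xi_rK_r(\sigma)=O(\varepsilon),\qquad \xi_s\xi_t+K_r(\sigma)=O(L+\varepsilon).
$$
Multiply the second equation by $\xi_r$, sum over $r$, and compare with the first. We find that $\xi_1\xi_2\xi_3$, and then each $\xi_rK_r(\sigma)$, is $O(\varepsilon)+o(L)$. Hence $L=O(\varepsilon)$. The second equation for $r=1$ now gives $\xi_2\xi_3\asymp\mu_1$. So $|\xi_2|\gg\mu_1$ and $L\gg\varepsilon$, a contradiction.
\end{proof}

For the other two configurations we need a sharper error term than that of Lemma~\ref{cube}. Let $v$ be a full $q$-steep weight of degree $n$ whose maximum on $Q$ is $v(\alpha^0)=1$. The points of $Q$ where $v\asymp1$ form a matroid. We call them the \emph{$v$-bases}, and we assume that this matroid has no loops or coloops. An $n$-set $V$ is a \emph{wall} if $v(V)\ll1$ and the $v$-bases $\beta$ with $\beta(V)=n-1$ take both values $0,1$ in every coordinate.

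\begin{lemma}\label{second}
\textup{(a)} We have $v^\sharp\le1$. Suppose that $\alpha\in\supp(v)$ maximizes $v^\sharp$ subject to $\alpha(V)>c$, for some set $V$ and integer $c$. Then $\|\alpha-\beta\|_\infty\le1$ for every $v$-basis $\beta$ with $\beta(V)=c$. In particular $v^\sharp(\alpha)\le v(V)$ whenever $V$ is a wall and $\alpha(V)\ge n$.

\textup{(b)} Let $S,T$ be walls with $i\in S\setminus T$, $j\in T\setminus S$ and $\alpha^0(S)=\alpha^0(T)=n-1$. Let $s,s'\ge1$, and suppose that $v(S)s^2$ and $v(T)s'^2$ are at most $\mu\le1$. Put
$$
\tilde v(\alpha)=v(\alpha)\,s^{\alpha(S)-n+1}s'^{\,\alpha(T)-n+1}.
$$
Then $\tilde v^\sharp\le1$. Call a pair \emph{low} if $(\alpha+\alpha')(S)$ and $(\alpha+\alpha')(T)$ are at most $2n-3$, and \emph{outer} if it is not in $Q\times Q$. If $|y_k|\asymp1$ for all $k$, then the outer pairs which are not low contribute $o(\mu/ss')$ to $R_{ij}P_{\tilde v}(y)$. So does any set of low outer pairs on which $v^\sharp(\alpha)v^\sharp(\alpha')\lesssim\mu$ uniformly.
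\end{lemma}
\begin{proof}
(a) If $\alpha=\alpha^0+e_k-e_l\notin Q$, choose a $v$-basis containing $l$ and not $k$. Its sum with $\alpha$ lies in $\{0,1,2\}^6$, so Lemma~\ref{balance} leads to two points of $Q$ and gives $v^\sharp(\alpha)\ll1$. Hence $v^\sharp\le1$ by (W2).

Suppose that $\|\alpha-\beta\|_\infty\ge2$ in the second assertion. One of the two points given by Lemma~\ref{balance} satisfies the constraint, so $v^\sharp(\alpha)\ll v^\sharp(\alpha)$, which is absurd. For a wall $V$ and $c=n-1$ it follows that the maximizer lies in $Q$, and so it equals $V$.

(b) By (a) and (W2), $\alpha^0$ maximizes $v^\sharp(\alpha)v(S)^{-\alpha(S)}$. Thus
\begin{equation}\label{power}
v^\sharp(\alpha)\le v(S)^{(\alpha(S)-n+1)_+},\qquad v^\sharp(\alpha)\le v(T)^{(\alpha(T)-n+1)_+}.
\end{equation}
The geometric mean of these bounds gives $\tilde v^\sharp\le1$.

For a packet put $g=(\alpha+\alpha')(S)-2n+3$ and $g'=(\alpha+\alpha')(T)-2n+3$, and let $\Sigma$ be the sum of $d_id_jv^\sharp(\alpha)v^\sharp(\alpha')$ over it. The corresponding sum for $\tilde v^\sharp$ is $s^gs'^{g'}\Sigma/ss'$. Low pairs have $s^gs'^{g'}\le1$, so the last assertion follows from \eqref{tail}. For the other packets it suffices to prove
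\begin{equation}\label{goal}
s^gs'^{g'}|\Sigma|\le64\,|d_id_j|\,\mu .
\end{equation}
Let $1\le x\le v(S)^{-1/2}$ and $1\le x'\le v(T)^{-1/2}$. Apply the first bound in \eqref{power} to $\gamma+e_i$ and the second to $\gamma+e_j$. This shows that the weight $v^\sharp(\alpha)x^{\alpha(S)}x'^{\,\alpha(T)}$ has $\Omega_{ij}\le(xx')^{2n-3}$. So $x^gx'^{g'}|\Sigma|\le64|d_id_j|$ by Proposition~\ref{cancel}. Choosing $x$ and $x'$ at suitable endpoints, we get
$$
s^gs'^{g'}|\Sigma|\le64\,|d_id_j|\,\mu^{(g_++g'_+)/2}.
$$
By symmetry, only the case $g=1$, $g'\le0$ remains. In that case every pair with the given sum and with $d(S)\ne0$ has $v^\sharp$-product at most $v(S)$. By Lemma~\ref{swap}, a pair with $d(S)=0$ either cancels against its swap along $S$, or both have product at most $v(S)$. Since $v(S)s\le\mu$, we obtain \eqref{goal}.
\end{proof}

\begin{lemma}\label{pairs}
The following is impossible: $A=\{i,j,k\}$ and $B=\{l,r,p\}$, the polynomial $W$ is quadratic, $\Gamma=\{e_k,e_p\}$, and $w(ij),w(ir),w(lj),w(lr)\asymp1$.
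\end{lemma}
\begin{proof}
Here $\Gamma$ is a single cluster. So $w(ik)\sim w(ip)$ and $w(jk)\sim w(jp)$ by \eqref{zero}, and $w(kp)\ll\Omega$ because $\theta(k,p)\to0$. Since $e_l,e_r\notin\Gamma$ we also have $w(il),w(jr)\ll\Omega$. Put
$$
S=il,\quad T=jr,\quad U=kp,\quad s=1/w(jk),\quad s'=1/w(ik),
$$
so that $\Omega\asymp1/ss'$. The three-term relations give $w(lx)\asymp w(ix)$ and $w(rx)\asymp w(jx)$ for $x\in U$. Hence there is a rescaling $v$ of $w$ as in Lemma~\ref{second}, with $n=2$ and $\alpha^0=ij$, whose bases are all $2$-sets except the walls $S,T,U$, and such that $w(\alpha)\sigma^\alpha=c\,\tilde v(\alpha)y^\alpha$ with $c\asymp1$ and all $\sigma_xy_x\asymp1$. We take
$$
\mu=v(S)s^2+v(T)s'^2+v(U)\asymp\big(w(S)+w(T)+w(U)\big)/\Omega,\qquad 0<\mu\ll1 .
$$
Let $F$ and $G$ be the parts of $P_v$ on which $(\alpha(S),\alpha(T),\alpha(U))$ equals $(1,0,1)$ and $(0,1,1)$, respectively. We divide the pairs in $R_{ij}P(\sigma)$ into three groups.

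The first group consists of the pairs with one member from $F$ and one from $G$. These are low. For $\alpha(U)=1$, compare $(\alpha,ik)$ with its swap along $U$. By Lemmas~\ref{swap} and \ref{second}(a), the two $v^\sharp$-products differ by at most $v(U)$. Hence
$$
F=\hat F\phi+O(\mu),\qquad G=\hat G\phi+O(\mu),
$$
where $\phi=\sum_{a+b=1}v(e_i+ae_k+be_p)z_k^az_p^b$. Here $\hat F$ and $\hat G$ tend to linear forms with positive coefficients in $z_i,z_l$ and in $z_j,z_r$, respectively. Since $\partial_i\hat F\,\partial_j\hat G$ has a positive limit $c'$ at $y$, the group contributes
$$
\frac{c^2}{ss'}\Big((c'+o(1))\phi(y)^2+O(\mu|\phi(y)|+\mu^2)\Big)\ge-O(\mu^2\Omega).
$$

The second group consists of the remaining outer pairs. Each low pair among them has a member with $\alpha(V)\ge2$ for one of the three walls $V$. By Lemma~\ref{second} the group contributes $o(\mu\Omega)$.

The third group consists of the remaining pairs in $Q\times Q$. By Section~\ref{sec:cube} it contributes at least
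$$
m_l^2+m_r^2+w(ij)w(kp)+w(il)\big(w(jp)-w(jk)\big)+w(jr)\big(w(ip)-w(ik)\big),
$$
where we dropped the nonnegative term of the adjacent vertices $l,r$. This is $\asymp\mu\Omega$. Therefore $R_{ij}P(\sigma)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{kfour}
Let $i,j\in A$ be active, and suppose that $\{i,j\}$ is not a component of $\MM$. Then $|A|\ne2$. If $|A|=3$ and $\Gamma$ contains exactly one antipodal pair, then that pair is not linked.
\end{lemma}
\begin{proof}
If $|A|=2$, Lemma~\ref{cube} and Proposition~\ref{lower}(a) show that $\Gamma=\{12,34\}$, that $u_{12}\asymp u_{34}\asymp\Omega$, and that the other $u_\gamma$ are $o(\Omega)$. If $|A|=3$, suppose that $12,34$ is the only antipodal pair in $\Gamma$ and that it is linked, so that $u_{12}=u_{34}$. We treat the two cases together.

\emph{Step 1: a rescaling of $W$ tends to a polynomial supported on $M(K_4)$.} In this step $a,b,c,\bc$ refer to the rescaled weight. Rescale so that $a_{12},a_{34},b_{12},b_{34}\asymp1$. Then $a_{13}a_{24}b_{13}b_{24}\ll1$ and $a_{14}a_{23}b_{14}b_{23}\ll1$. By the three-term relation we may assume $a_{14}a_{23}\gtrsim1$. It follows in turn that
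$$
b_{14}b_{23}\ll1,\quad b_{13}b_{24}\asymp1,\quad a_{13}a_{24}\ll1,\quad a_{14}a_{23}\asymp1 .
$$
Rescaling $z_1/z_2$ and $z_3/z_4$, we get $a_{14},a_{23},b_{13},b_{24}\asymp1$. Using the Klein four-group on $E$ we may assume $a_{24},b_{23}\ll1$. The relations among $X,Y,Z$ for the edges from $24$ and $23$ to $12$ and $34$ give $c_2\bc_3,\,c_4\bc_1,\,c_2\bc_4,\,c_3\bc_1\asymp1$. Multiplying by a suitable $x^{\alpha_i+\alpha_j-1}$ we make $c_2=1$. The triple $(c_2a_{34},c_3a_{24},c_4a_{23})$ then shows that $c_2,c_3,c_4,\bc_1,\bc_3,\bc_4\asymp1$. Up to bounded factors, \eqref{triples} now contains
$$
(c_1,a_{13},1),\qquad(c_1,b_{14},1),\qquad(\bc_2,a_{13},1).
$$
If $|A|=2$, then $a_{13},b_{14}\ll1$ since $u_{13}$ and $u_{23}$ are small, and so $c_1,\bc_2\asymp1$. If $|A|=3$, each of $12$ and $34$ has an edge with $\theta\to0$, which must lead to $13$ or $14$. This gives $c_1,\bc_2\ll1$, and so $a_{13},b_{14}\asymp1$.

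Thus the rescaling $v$ of $w$ has exactly four non-bases. They are $S=24i$ and $T=23j$, together with $S'=13i$, $T'=14j$ if $|A|=2$, and with $S'=1ij$, $T'=134$ if $|A|=3$. Any two of them share one element, so they are the triangles of $K_4$, and they are walls. After a bounded rescaling, $v$ attains its maximum $1$ on $Q$ at $\alpha^0=2ij$.

\emph{Step 2: the contribution of the cube.} Write $w(\alpha)=c\,v(\alpha)x^\alpha$ with $x_1=1$. Since $12,34\in\Gamma$ we have $x_2\asymp x_3x_4$. If $|A|=3$, then $m_{13},m_{14}\lesssim m_{12}$ gives $x_3,x_4\gtrsim1$. If $|A|=2$, the Klein four-group preserves the four triangles, so we may assume that $x_1$ is the smallest of $x_1,\dots,x_4$. In both cases we can choose $s,s'\ge1$ with $s\asymp x_4$ and $s'\asymp x_3$. Put
$$
\mu=v(S)s^2+v(T)s'^2+v(S')+v(T')>0 .
$$
We claim that
\begin{equation}\label{margin}
R_{ij}W(\sigma)\gtrsim\mu\Omega .
\end{equation}
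For $W$ we have $m_{24}^2\asymp v(S)s^2\Omega$ and $m_{23}^2\asymp v(T)s'^2\Omega$. If $|A|=2$, then also $u_{13}\asymp v(S')\Omega$ and $u_{23}\asymp v(T')\Omega$, and we apply Proposition~\ref{lower}(a). If $|A|=3$, then $24$ and $23$ are isolated in every $G_\tau$, because no other vertex has the same value of $\lambda$. The vertices $12$ and $34$ are isolated for $\tau$ less than constant multiples of $v(S')$ and $v(T')$, respectively, and we apply Proposition~\ref{lower}(b). This proves \eqref{margin}. By Lemma~\ref{cube} it follows that $\mu\to0$.

\emph{Step 3: the contribution of the outer pairs.} Apply Lemma~\ref{second} with $n=3$. We have $\tilde v^\sharp\le1$, and $\tilde v\asymp1$ at $2ij$, $23i$, $24j$ and $234$. So for each $(\alpha_i,\alpha_j)\in\{0,1\}^2$, the maximum of $w$ over the other coordinates is $\asymp c(ss')^2(x_i/s)^{\alpha_i}(x_j/s')^{\alpha_j}$. By the hypothesis on $i$ and $j$, the bases of $\MM$ realize at least three values of $(\alpha_i,\alpha_j)$. Hence $x_i\asymp s$ and $x_j\asymp s'$. Thus $w$ is a bounded rescaling of $\tilde v$, and $\Omega\asymp1/ss'$.

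We claim that $v^\sharp\lesssim\mu$ outside $Q$. Since $M(K_4)$ is self-dual, by reflection it suffices to treat the points with some $\alpha_k\ge2$. By Lemma~\ref{second}(a) with $V=\{k\}$, the maximum over these is attained at a point $2e_k+e_l$ with $l\neq k$. If $k$ and $l$ lie in a triangle $klp$, then exchange at $k$ with a basis $lpr$ gives $v^\sharp(2e_k+e_l)\lesssim v(klp)\le\mu$. Otherwise, exchange at $l$ with a basis containing $k$ and not $l$ reduces to the previous case.

By Lemma~\ref{second}(b) the outer pairs therefore contribute $o(\mu\Omega)$. With \eqref{margin} this gives $R_{ij}P(\sigma)>0$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{small}, $|A|\ge2$. Suppose that $A=\{i,j\}$. Setting the other variables of $W_0$ to $1$ gives a bi-affine polynomial which is singular at $(-1,-1)$, and hence a positive multiple of $(1+z_i)(1+z_j)$. This contradicts Lemma~\ref{kfour}. So $|A|=|B|=3$.

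\medskip
\noindent\emph{Case 1: $\MM$ is connected.} By reflection we may assume that the rank is at most $3$, and it is clearly not $1$. For any $i,j$ we have $W\to W_0$ and $\Omega\asymp1$.

Suppose that the rank is $2$. There are at least three parallel classes, so after interchanging $A$ and $B$ if necessary we may write $A=\{i,j,k\}$ with $i,j$ not parallel. Then $\Gamma$ consists of the elements parallel to neither $i$ nor $j$. Every cluster contains $k$, so there is only one, and since $\theta\to0$ its elements are parallel. Thus $W_0$ is a nondegenerate quadratic form in three linear forms, one for each parallel class. All three vanish at $\sigma$, so each class consists of two elements of opposite signs. This contradicts Lemma~\ref{pairs}.

Suppose that the rank is $3$ and that two elements are parallel. Merging them gives a singular zero of a polynomial whose support is a connected matroid on five elements. By Lemma~\ref{small} the merged coordinate is zero. Setting it to zero leaves a nonzero multiaffine cubic in four variables. This is a monomial times a linear form in the reciprocals of the variables, so it has no singular zero with nonzero coordinates. Hence there are no parallel pairs, and by reflection no series pairs. It follows that any two non-bases share at most one element.

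Let $A=\{i,j,k\}$. The sets $\gamma+e_i$ and $\gamma+e_j$ are not both non-bases, so $\lambda_\gamma$ is unbounded for $\gamma\notin\Gamma$. Hence the paths linking members of $\Gamma$ stay in $\Gamma$. An edge within $\Gamma$ has $\theta\to0$ exactly when $(\gamma\cap\gamma')+ij$ or $\gamma\cup\gamma'$ is a non-basis. By \eqref{zero}, some such edge changes $\gamma_k$.

Mark the cell $(k,l)$ of $A\times B$ red if $(A\setminus k)\cup l$ is a non-basis, and blue if $k\cup(B\setminus l)$ is. We have just shown that every row has a mark, and by symmetry so has every column. Two marks of one color share no row or column, while two marks of different colors share a row or a column. If both colors occurred, there would be at most two marks of each, and they would meet at most two rows. So there are three marks of one color. After interchanging $A$ and $B$ if necessary, they are blue.

Let $(k,l)$ be marked, and write $B=\{l,p,r\}$. Then $\Gamma=\{kl,kp,kr,pr\}$. The vertex $kl$ must be linked to another one, which forces $A$ to be a non-basis. But then the only antipodal pair $kl,pr$ is linked through $kp$. This contradicts Lemma~\ref{kfour}.

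\medskip
\noindent\emph{Case 2: $\MM$ is disconnected.} No factor of $W_0$ is singular at $\sigma$, by Lemma~\ref{small}. In view of Lemma~\ref{three}, there are exactly two vanishing components $S$ and $T$. Say $|S|\le|T|$. We write $A=\{i,j,k\}$ with $i\in S$ and $j\in T$, so that $D\to\infty$. By \eqref{sat}, $\lambda_\gamma+2f\cdot\gamma$ is constant on $\Gamma$ up to $O(1)$. Hence
\begin{equation}\label{level}
f\cdot(\gamma-\gamma')=O(1)\quad\text{for tight $f$ and for $\gamma,\gamma'$ in one cluster.}
\end{equation}
Applying this to both vectors in \eqref{tight}, we see that if $\gamma-\gamma'=e_x-e_y$, then $x$ and $y$ are both in $S$, both in $T$, or both outside $S\cup T$. From now on $f$ is the first vector in \eqref{tight}. It equals $D+O(1)$ on $S$ and $O(1)$ on $T$. On the other elements $f\ge0$ and $D-f\to\infty$. There are four possibilities for the sizes of $S$ and $T$.

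\emph{Sizes $2$ and $3$.} Changing the sign of $\sigma$ beforehand, we may assume that $k$ is the element outside $S\cup T$. Two members of a cluster which differ at $k$ cannot be adjacent. If they are antipodal, then $f\cdot(\gamma-\gamma')=\pm D\pm f_k+O(1)$, which violates \eqref{level}.

\emph{Sizes $2$ and $2$.} Let $S=il$, $T=jr$ and $U=kp$. By \eqref{level}, the only antipodal pair that can lie in a cluster is $lr,kp$. So a cluster either equals $\{lr,kp\}$, or is a set $\{\gamma,\gamma'\}$ with $\gamma-\gamma'=e_k-e_p$. By Lemma~\ref{kfour} there is a cluster of the second kind. For it we have $a_\gamma\sim a_{\gamma'}$, $b_\gamma\sim b_{\gamma'}$ and $f_k-f_p=O(1)$.

Suppose that $\gamma_l+\gamma_r=1$. For one of $e=e_i,e_j$, the point $\gamma+e$ has the same sums on $S$, $T$ and $U$ as $\alpha^*$. By \eqref{sat}, $w(\gamma'+e)\sim w(\gamma+e)\asymp1$. Then $U$ is a third vanishing component, which is impossible.

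So $\gamma_l=\gamma_r$, and by reflection we may assume that both are $0$. Then $\gamma(U)=\alpha^*(U)+1$. On $U$, the distinct points $\gamma$ and $\gamma'$ are within $\ell^\infty$-distance $1$ of every basis. Hence $k$ and $p$ are inactive, and on $U$ these points equal $\alpha^*+e_k$ and $\alpha^*+e_p$. It follows that $Q$ contains the bases of $\MM$, that $W$ is quadratic, and that $\Gamma=\{e_k,e_p\}$. This contradicts Lemma~\ref{pairs}.

\emph{Sizes $3$ and $3$.} We may assume that $S=ikp$ and $T=jlr$, and by reflection that $S$ has rank $2$. By \eqref{level}, $\gamma_k+\gamma_p$ is constant on each cluster, so it equals $1$ on $\Gamma$. By \eqref{sat}, $\gamma+e_i$ is then a basis for every $\gamma\in\Gamma$, and \eqref{zero} says that $\sum\sigma^\gamma a_\gamma\to0$ on each cluster. The factor of $S$ is $c\,z_iz_k+c'z_iz_p+c''z_kz_p$, where $c=c'+c''>c'$. Since $W_0$ is a product, the sum cannot tend to zero on two vertices differing by $e_k-e_p$, nor on the square $\{kl,pl,kr,pr\}$. Hence some cluster contains an antipodal pair, and $\Gamma$ contains no other such pair. This contradicts Lemma~\ref{kfour}.

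\emph{Sizes $2$ and $4$.} Let $S=il$ and $T=jkpr$, and let $F$ be the factor of $T$. By \eqref{level}, $\gamma_l$ is constant on each cluster. By reflection we may assume that $T$ has rank $1$ or $2$.

If the rank is $1$, then $W$ is quadratic and $\Gamma$ is a single cluster, which contains $k$ and lies in $\{k,p,r\}$. By \eqref{zero}, the terms of the linear form $F$ indexed by $\Gamma$ add up to zero at $\sigma$. Since $F(\sigma)=0$ and $z_j$ occurs in $F$, we get $|\Gamma|=2$. This contradicts Lemma~\ref{pairs}.

If the rank is $2$, we may assume by reflection that some cluster $C$ has $\gamma_l=1$. Normalize $F$ so that its coefficients are $c_{xy}=\lim w(lxy)$, and put $t_x=w(lix)/\Omega$. For $lx\in C$ we have $c_{jx}>0$ and $t_x\asymp1$ by \eqref{sat}, and $\sum_{lx\in C}\sigma_xc_{jx}=0$ by \eqref{zero}. On the other hand $F(\sigma)=0$ and $R_{jk}F(\sigma)>0$ by Lemma~\ref{small}, so $\partial_jF(\sigma)\ne0$. This means that $-c_{jk}+c_{jp}+c_{jr}\ne0$. After interchanging $p$ and $r$ if necessary, we conclude that
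$$
C=\{lk,lp\},\qquad c_{jk}=c_{jp},\qquad c_{jr}>0 .
$$
A cluster containing $lr$ would contain $lk$, so $lr\notin\Gamma$ and $t_r\to0$. The three-term relation for $t_jw(lkr)$, $t_kw(ljr)$, $t_rw(ljk)$ now gives $t_j\gtrsim1$. Since $\theta(lk,lp)\asymp t_jw(lkp)$ tends to zero, we get $c_{kp}=0$. So $k$ and $p$ are parallel, and $c_{kr}=c_{pr}$. But then $F(\sigma)=-c_{jr}\neq0$.

Every case leads to a contradiction, and Theorem~\ref{smooth} follows. \qed

\end{document}
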